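\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\title{Exactly Stable Warped Kaluza-Klein Dark Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Angular Kaluza-Klein modes of a warped throat are usually at best long-lived,
because a compact Calabi-Yau manifold breaks the continuous isometries that
protect them. We construct a type IIB flux compactification in which one
rotation of the throat survives as an exact $\Z_2$ gauge symmetry. The flux
equations are solved analytically, the flux alone cancels the D3-brane tadpole,
and the warp factor of the two Klebanov-Strassler throats is adjustable. All
moduli and all massless brane fields are even. The lightest odd Kaluza-Klein
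particle therefore cannot decay, whatever its mass. We also show why mobile
D3-branes must be absent: a mode whose wave function vanishes on such a brane
can decay at first order in the warp factor, where earlier estimates gave fifth
order.
\end{abstract}

\section{Introduction}

Warped throats offer one of the few ways for the internal geometry of string
theory to supply the dark matter (DM). A Klebanov-Strassler (KS) throat
\cite{KS} with curvature scale $k$ and minimal warp factor $w$ supports
Kaluza-Klein (KK) modes of mass $\sim wk$. Those with angular momentum are
protected by the $SO(4)$ isometry of the throat, and they have been studied as
relics and as DM in \cite{KY,CT,BCS,DKP}.

Frey, Danos and Cline \cite{FDC} surveyed the decays that occur once the throat
is attached to a compact Calabi-Yau (CY) manifold. For $wk\sim$ TeV they found
that most channels give lifetimes above the age of the universe, while some
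decays to brane fields are near or beyond observational limits. All of these
rates grow as powers of $w$, so the protection weakens rapidly for heavier DM.

Here we replace a long lifetime by exact stability. The principle is that of KK
parity \cite{ST,AFLS}: a CY manifold can have discrete isometries, and these are
gauge symmetries. The difficulty is to find one that stabilizes a throat mode.
It must fix the conifold point and preserve the orientifold and the quantized
flux. It must also act trivially on every light field, including axions and
brane positions. Otherwise it is spontaneously broken, or the KK mode passes its
charge to something lighter.

Our main result is a compactification that meets all of these conditions. It is
an O3/O7 orientifold of a CY manifold with $(h^{1,1},h^{2,1})=(75,3)$. A
supersymmetric flux with even quanta saturates the tadpole and produces two KS
throats with $w\sim e^{-5\pi/3g_s}$. An involution $\Par$ of the full background
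rotates each throat by $\pi$ and leaves every zero mode fixed. The lightest
$\Par$-odd particle has mass at most of order $wk$ and zero width. This holds
even though a stack of D7-branes reaches the tip of the throat.

Our second result concerns the D3-brane scenario of \cite{FDC}, in which a mode
vanishes at the brane and is assigned a width of order $w^5k^9/M_s^8$. Such a
mode can emit a brane position scalar. We calculate this width for spin-two
modes and find that it is of first order in $w$.

We use the framework of \cite{FDC}: a classical solution of the type found by
Giddings, Kachru and Polchinski (GKP) \cite{GKP}, the standard identification of
its light fields with cohomology classes, and brane zero modes standing in for
visible matter. We do not build a Standard Model or stabilize the remaining
moduli. We do show that no choice of values for those moduli breaks $\Par$.

Section \ref{s:comp} constructs the background, and section \ref{s:spec} assigns
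parities to its fluctuations. Section \ref{s:int} treats perturbative
interactions, instantons and mobile D3-branes. The decay rates follow in section
\ref{s:decay}, and section \ref{s:disc} relates them to earlier work. The toric
calculations are in the appendix.

\section{Compactification and warped throats}\label{s:comp}

We take the metric
\begin{equation}
ds^2=e^{2A}\eta_{\mu\nu}dx^\mu dx^\nu+e^{-2A}d\tilde s^2 ,
\end{equation}
where $d\tilde s^2$ is Ricci-flat on a CY manifold $X$ with orientifold
involution $\sigma$. Each O7-plane carries four D7-branes and their images, so
the axio-dilaton $\tau$ is constant. A flat term $B_2=\frac12[\mathrm{O7}]$
cancels the Freed-Witten anomalies, and there is no worldvolume flux. With
$F_3,H_3$ normalized to integer periods, the tadpole condition is
\cite{MMNS}
\begin{equation}\label{tadpole}
2N_{D3}+\int_X H_3\wedge F_3=\tfrac12\chi_f ,
\end{equation}
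where $\chi_f$ is the Euler number of the fixed locus of $\sigma$. If
(\ref{tadpole}) holds and the harmonic form $G_3=F_3-\tau H_3$ has type $(2,1)$,
there is a supersymmetric Minkowski solution for any K\"ahler class \cite{GKP}.

\subsection{The Calabi-Yau orientifold}\label{s:cy}

In the torus $(\C^*)^4$ with coordinates $(y,u,x_1,x_2)$, consider
\begin{equation}\label{X}
f\equiv y-\frac1y\left(v+c+\frac{\Phi}{v}\right)=0,\qquad
v=\frac{u^2}{x_1x_2},\qquad
\Phi=b+\sum_{i=1}^2a_i\left(x_i+\frac1{x_i}\right).
\end{equation}
The Newton polytope of $f$ is reflexive. Let $X$ be the closure of (\ref{X}) in
any maximal projective crepant subdivision of the corresponding toric variety
\cite{Batyrev}. It is the mirror of entry 8 in the table of Batyrev and Kreuzer
\cite{BK}, and its holomorphic three-form is
\begin{equation}
\Omega=\mathrm{Res}\,\frac{dy\wedge du\wedge dx_1\wedge dx_2}{y\,u\,x_1x_2\,f}.
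\end{equation}
Appendix \ref{s:toric} establishes four facts.
\begin{itemize}
\item[(T1)] $X$ is smooth if $a_1a_2\neq0$ and none of the four numbers
$b\pm2a_1\pm2a_2$ equals $0$ or $c^2/4$. It has $h^{1,1}=75$ and $h^{2,1}=3$.
\item[(T2)] The complement of the torus in $X$ consists of 79 irreducible toric
divisors, which span $H^2(X)$. Every first-order complex deformation is obtained
by adding to $f$ a combination of its eight monomials and the constant $1$.
\item[(T3)] With $s=uy$, the torus and two toric divisors, $D_0=\{s=0\}$ and
$D_1=\{u=0\}$, are covered by the chart
\begin{equation}\label{chart}
s^2=\frac{u^4}{x_1x_2}+cu^2+x_1x_2\Phi,\qquad (s,u)\in\C^2,\quad x_i\in\C^* .
\end{equation}
The other 77 toric divisors do not meet this chart.
\item[(T4)] Every toric divisor has $h^{1,0}=0$. All have $h^{2,0}=0$ except
$D_0$, which has $h^{2,0}=1$.
\end{itemize}

We need three commuting involutions,
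\begin{equation}
\Par:\ u\to-u,\qquad \sigma:\ y\to-y,\qquad
\rho:\ (y,x_1,x_2)\to(-y,x_2,x_1).
\end{equation}
The first is the KK parity, and the second is the orientifold. The third
exchanges $a_1$ with $a_2$ and is used only to solve the flux equations. The
form $\Omega$ is even under $\Par$ and $\rho$ and odd under $\sigma$.

Both $\Par$ and $\sigma$ are elements of the torus. They therefore extend to
$X$, preserve every toric divisor, and act trivially on $H^2(X)$. All nine
monomials in (T2) are even in $u$, so $\Par$ acts trivially on $H^1(TX)$. Eight
of them transform under $\sigma$ as $f$ does. A small constant added to $f$ is
removed at first order by shifting $y$, so it changes no period and is a trivial
deformation. Thus $\sigma$ also acts trivially on $H^1(TX)$. Contracting with
$\Omega$ gives
\begin{equation}\label{coh}
\Par=1\ \text{on}\ H^*(X,\C),\qquad \sigma=(-1)^p\ \text{on}\ H^p(X,\C).
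\end{equation}
The Lefschetz fixed point formula now yields $\chi_f=1+75+8+75+1=160$. The right
side of (\ref{tadpole}) is therefore 80.

\subsection{Conifold points}\label{s:nodes}

We work near $a_1=a_2=1$ with $0<|b|\ll|c|^2\ll1$, where $X$ is smooth by (T1).
Near $(x_1,x_2)=(1,-1)$, write $x_1=e^{\alpha_1}$ and $x_2=-e^{\alpha_2}$, and
define
\begin{equation}
z_1=2\sqrt{a_1}\sinh\frac{\alpha_1}2,\quad
z_2=2i\sqrt{a_2}\sinh\frac{\alpha_2}2,\quad
U=\frac{u}{\sqrt{x_1x_2}},\quad z_4=\frac{is}{\sqrt{x_1x_2}} .
\end{equation}
Equation (\ref{chart}) becomes exactly
\begin{equation}\label{A3}
z_1^2+z_2^2+z_4^2+U^4+cU^2+b_1=0,\qquad b_{1,2}\equiv b\pm2(a_1-a_2).
\end{equation}
For $|U|^2\ll|c|$ we may use $z_3=U\sqrt{c+U^2}$ as a coordinate. The result is a
deformed conifold,
\begin{equation}\label{conifold}
\sum_{a=1}^4z_a^2=-b_1,\qquad
\Par=\mathrm{diag}(1,1,-1,-1),\qquad \sigma=\mathrm{diag}(1,1,1,-1).
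\end{equation}
So $\Par$ is an element of the $SO(4)$ isometry of the conifold. Applying $\rho$
gives a second conifold at $(x_1,x_2)=(-1,1)$ with parameter $b_2$. Each is
mapped to itself by $\Par$ and by $\sigma$.

The quartic in (\ref{A3}) has two small roots $\pm U_0$ and two larger roots
$\pm U_1$. Over each $U$, the quadric in $(z_1,z_2,z_4)$ contains a two-sphere
that shrinks at the roots. A path between two roots therefore sweeps out a
three-sphere. Let $A_1$ lie over the segment from $-U_0$ to $U_0$, and let $B_1$
lie over a path from $U_0$ to $U_1$ that meets this segment only at $U_0$. Put
$A_2=\rho A_1$ and $B_2=\rho B_1$. The two pairs lie in disjoint neighborhoods,
so with the orientation convention of \cite{GKP},
\begin{equation}
A_i\cdot B_j=\delta_{ij},\qquad A_i\cdot A_j=B_i\cdot B_j=0 .
\end{equation}
The reflection $\sigma$ reverses each two-sphere, so all four cycles are
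$\sigma$-odd as chains. On $A_i$ the map $\Par$ reverses both the segment and the
two-sphere, so $\Par A_i=A_i$ as a chain.

The vanishing period $S_i=\int_{A_i}\Omega$ equals $b_i$ times a nonvanishing
holomorphic function. By the Picard-Lefschetz formula,
\begin{equation}\label{PL}
\int_{B_i}\Omega=\frac{S_i}{2\pi i}\ln b_i+\text{holomorphic}.
\end{equation}

\subsection{The flux vacuum}\label{s:flux}

We place the flux in the part of $H^3$ that is odd under the exchange $\rho$,
following the method of \cite{DeWolfe,COKM}. The map $\rho$ need only be
birational on $X$. Birational maps between CY threefolds are compositions of
flops and preserve the Hodge structure on $H^3$ \cite{Kollar}. They also preserve
periods and intersection numbers, since three-cycles can be moved off the flopped
curves.

By section \ref{s:cy}, $H^{3,0}\oplus H^{2,1}$ is spanned by $\Omega$ and its
derivatives with respect to $a_1,a_2,b,c$. At $a_1=a_2=1$, the only $\rho$-odd
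combination is
\begin{equation}
\omega=(\partial_{a_1}-\partial_{a_2})\Omega .
\end{equation}
It is nonzero because its $A_1$ period is nonzero. It has no $(3,0)$ part because
$\Omega$ is even. Hence the $\rho$-odd subspace $V\subset H^3(X,\C)$ is
two-dimensional, spanned by the $(2,1)$ class $\omega$ and its conjugate.

The cycles $A_-=A_1-A_2$ and $B_-=B_1-B_2$ are $\rho$-odd and have
$A_-\cdot B_-=2$. Their Poincar\'e duals therefore span $V$, and a class in $V$ is
determined by its periods on them. We define the fluxes by
\begin{equation}\label{flux}
\int_\Sigma F_3=\frac M2\,\Sigma\cdot(B_-+\Par B_-),\qquad
\int_\Sigma H_3=K\,\Sigma\cdot A_-,\qquad (M,K)=(4,10),
\end{equation}
for every three-cycle $\Sigma$. More precisely, they are the integral classes dual
to the cycles $2(B_-+\Par B_-)$ and $10A_-$. By (\ref{coh}), $\Par B_-$ and $B_-$
differ at most by torsion; the symmetric sum makes $F_3$ invariant even as an
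integral class. Both classes are even, which avoids the subtleties of odd flux
quanta in orientifolds \cite{FP}. The first conifold carries $\int_{A_1}F_3=M$ and
$\int_{B_1}H_3=-K$, and the second carries the opposite fluxes.

The class $G_3$ lies in $V$ and has periods $2M$ on $A_-$ and $2K\tau$ on $B_-$.
It is of type $(2,1)$ precisely when it is proportional to $\omega$. By
(\ref{PL}), this is the single equation
\begin{equation}\label{vac}
\frac{K\tau}{M}=\frac{\int_{B_-}\omega}{\int_{A_-}\omega}
=\frac{1}{2\pi i}\ln b+\kappa(b,c),
\end{equation}
where $\kappa$ is holomorphic at $b=0$. Exponentiating gives
$b\,e^{2\pi i\kappa}=e^{2\pi iK\tau/M}$. The left side has a simple zero at $b=0$,
so there is a solution for every sufficiently small $g_s=1/\mathrm{Im}\,\tau$.

The D3 charge of a $(2,1)$ flux is positive, and here it equals
\begin{equation}
\int_XH_3\wedge F_3=MK\,A_-\cdot B_-=80 .
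\end{equation}
Thus (\ref{tadpole}) is satisfied with $N_{D3}=0$. We have solved the GKP
conditions without truncating the periods. The K\"ahler class, $c$ and $\tau$
remain free.

At large volume each conifold is a KS throat, divided by $\sigma$. The
seven-branes on $D_0=\{z_4=0\}$ reach the tip. Their charge and tension cancel
those of the O7-plane, so the leading-order KS solution is unchanged \cite{NSW}.
Up to a prefactor that is not exponential in $1/g_s$, the warp factor at the tip
is
\begin{equation}\label{w}
w\sim|b|^{1/3}\sim e^{-2\pi K/3g_sM}=e^{-5\pi/3g_s}.
\end{equation}
The exponential is $3\times10^{-5}$ at $g_s=1/2$ and $8\times10^{-10}$ at
$g_s=1/4$. It reaches the value $10^{-13}$ used in \cite{FDC} at
$g_s\approx0.175$.

\subsection{Invariance of the background}\label{s:inv}

Since $\Par$ fixes every K\"ahler class, uniqueness of the Ricci-flat metric makes
it an isometry of $d\tilde s^2$. It then fixes the harmonic forms $F_3$ and $H_3$.
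It commutes with $\sigma$, so it preserves the set of O-planes and D7-branes; we
let it act trivially on Chan-Paton indices. The Poisson equation for $e^{-4A}$ has
an invariant source and a unique solution up to a constant. Hence $A$ and the
five-form field strength are invariant.

The two-form potentials can be chosen invariant as well. If $j_Z$ is the
delta-function current of a three-cycle $Z$ and $\mathcal G$ is the Green operator
of $d\tilde s^2$, then $-d^\dagger\mathcal Gj_Z$ is a potential for the harmonic
form dual to $Z$, with its Dirac singularity on $Z$. The two cycles defining
(\ref{flux}) are $\Par$-even and $\sigma$-odd as chains, so these potentials are
$\Par$-even and $\sigma$-odd. The flat term $\frac12[\mathrm{O7}]$ is also
invariant. Only the periods of $C_4$ remain, and we treat them in section
\ref{s:np}.

Finally, $\Par$ preserves the K\"ahler form and $\Omega$, so it has a lift to
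spinors that fixes the covariantly constant spinor. This lift squares to one and
commutes with supersymmetry.

\section{Spectrum of fluctuations}\label{s:spec}

We now sort the fluctuations by parity, with the outcome shown in table
\ref{t:spec}. Superpartners have equal parity, so we list only bosons.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|c|}\hline
Field & Origin & $\Par$\\ \hline
graviton, axio-dilaton & constant mode & $+$\\
75 K\"ahler moduli and their axions & $H^{1,1}(X)$ & $+$\\
3 complex structure moduli & $H^{2,1}(X)$ & $+$\\
$\mathfrak{so}(8)^{17}$ gauge fields & D7-brane stacks & $+$\\
one adjoint scalar & $H^{2,0}(D_0)$ & $+$\\ \hline
angular breathing modes $\gamma^\star$ & harmonics $\mu_{13},\mu_{23}$ & $-$\\
spin-two KK modes & for example $\mathrm{Re}\,z_3$ & $-$\\ \hline
\end{tabular}
\caption{All zero modes (above), and examples of odd throat modes (below).}
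\label{t:spec}
\end{table}

\subsection{KK modes}\label{s:kk}

We rescale the $z_a$ so that the throat is $\sum z_a^2=\varepsilon^2$ with
$\varepsilon>0$, normalized as in \cite{KS}. Because $\Par\in SO(4)$, every odd
closed-string mode of the throat carries angular momentum.

The candidate $\gamma^\star$ of \cite{BCS,FDC} is the breathing mode of $T^{1,1}$
with $SU(2)\times SU(2)$ spins $(1,0)$ or $(0,1)$. Its six harmonics are
proportional to
\begin{equation}
\mu_{ab}=\mathrm{Im}(z_a\bar z_b).
\end{equation}
By (\ref{conifold}), the orientifold retains $\mu_{12}$, $\mu_{13}$ and
$\mu_{23}$. The last two are odd.

The odd sector begins no higher than the warped scale. To see this without
solving coupled equations, consider spin-two modes. Their profiles obey
$-\tilde\nabla^2\psi=m^2e^{-4A}\psi$ regardless of the flux \cite{FT,BE}. Take as
a trial function $\mathrm{Re}\,z_3$ times a fixed cutoff function of
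$\sum|z_a|^2/\varepsilon^2$. It is $\sigma$-even and $\Par$-odd. In the KS
solution $\tilde g\propto\varepsilon^{4/3}$ and
$e^{-4A}\propto(g_sM\alpha')^2\varepsilon^{-8/3}$, with no other dependence on
parameters. The lowest odd eigenvalue therefore satisfies
\begin{equation}\label{mass}
m^2\le\frac{\int\sqrt{\tilde g}\,|\tilde\nabla\psi|^2}
{\int\sqrt{\tilde g}\,e^{-4A}\psi^2}=C\,w^2k^2,\qquad
k\equiv(g_sM\alpha')^{-1/2},
\end{equation}
in the supergravity approximation, where $C$ is a pure number.

\subsection{Moduli and other light supergravity modes}

Apart from the graviton and axio-dilaton, the closed-string zero modes correspond
to harmonic forms on $X$ \cite{GL}. By (\ref{coh}) the orientifold retains 75
K\"ahler and 3 complex structure multiplets, and there are no two-form axions or
Ramond-Ramond photons. The same equation shows that all the retained fields are
even. This includes the two conifold deformations, whatever mass the flux gives
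them.

In particular there is no odd counterpart of the charged axion $a^\star$ of
\cite{FDC}. Such a field would have provided a decay channel, and also a sink for
the charge in the early universe.

\subsection{Brane modes}

There are no D3-branes. The 17 seven-brane stacks wrap toric divisors (see the
appendix), and their gauge fields are even. Wilson lines and position moduli on a
divisor $D$ correspond to $H^{1,0}(D)$ and $H^{2,0}(D)$ \cite{JL}. The second
correspondence is by contraction with $\Omega$, so it respects parity. By (T4) the
only such mode comes from
\begin{equation}
\mathrm{Res}\,\frac{du\wedge dx_1\wedge dx_2}{u\,x_1x_2\,(v+c+\Phi/v)}
\in H^{2,0}(D_0),
\end{equation}
which is even in $u$. The stack on $D_0$ plays the part of the D7-brane visible
sector of \cite{FDC}.

No zero mode is odd, then, in either sector. Excited modes that extend over the
unwarped region have masses set by the compactification scale. For small $w$,
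(\ref{mass}) lies far below that scale, so the lightest odd particle is an
excitation of a throat. It may belong to a supergravity field or to the D7-brane
fields there; the argument below does not depend on which.

\section{Interactions}\label{s:int}

The map $\Par$ is a ten-dimensional diffeomorphism, and hence a gauge
transformation of the string theory. It gives an exact selection rule unless the
background breaks it. We first check that corrections do not do so, and then
examine what a mobile D3-brane would change.

\subsection{Isometry-breaking deformations}

The decays in \cite{FDC} proceed either through a brane that breaks the relevant
isometry or through a charged deformation $\Delta\Gamma$ of the throat. Our branes
preserve $\Par$. As for deformations, the action expanded around the background of
section \ref{s:inv} is invariant at every order in $\alpha'$ and $g_s$. Every term
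contains an even number of odd fields, so no odd field is ever sourced. The bulk
may generate $\Delta\Gamma\propto\mu_{12}$, but it cannot generate
$\mu_{13}$, $\mu_{23}$ or any other odd harmonic. Multiple insertions do not help,
since a product of even deformations is even.

Nor can the moduli break the symmetry. They are all even, so $\Par$ fixes every
point of their field space, and in particular the minimum of any potential. The
remaining possibility is condensation of a massive odd mode. That requires a
correction as large as its mass, so that the throat is no longer close to the KS
solution. Like \cite{FDC}, we consider only throats that are weakly deformed.

\subsection{Axions and instantons}\label{s:np}

Although $\Par$ fixes the five-form field strength, it could still shift the
periods of $C_4$ by constants. The axions would then break $\Par$ spontaneously,
and instantons would generate odd operators. This matters because the deformation
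used in \cite{FDC} is itself of nonperturbative origin. We now show that the
shifts vanish.

Since $h^{2,0}(X)=0$, it suffices to consider periods on divisors. Removing the
toric divisors from $X/\sigma$ leaves an open subset of the torus with coordinates
$(u,x_1,x_2)$, on which every divisor is principal. The images of the toric
divisors therefore generate all divisor classes over $\Z$. The function $s^2$
vanishes to order one on the image of $D_0$ and to order zero on that of $D_1$,
and the reverse holds for $u$. We can thus eliminate these two classes. The other
77 toric divisors generate.

Let $D$ be one of them. The map $\Par$ takes $D$ to itself and preserves its
orientation. The potentials $B_2$ and $C_2$ are invariant, and they are smooth near
$D$ because their Dirac singularities lie in the chart (\ref{chart}). The
classical period on $D$, or on its image in $X/\sigma$, is therefore unchanged.

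In the quantum theory this period is defined only together with the fermion
determinant of a Euclidean D3-brane on $D$ \cite{Witten}. An anomalous shift arises
if $\Par$ acts on the fermion zero modes with nontrivial determinant. By (T4),
$h^{1,0}(D)=h^{2,0}(D)=0$, so the worldvolume fields have only the universal zero
modes. These are built from the covariantly constant spinor and are even. Any zero
modes of strings ending on a seven-brane stack come in eight identical copies.
Since $\Par^2=\pm1$ on them, their phases multiply to one. If $D$ itself carries a
stack, the brane is a gauge instanton, whose gaugino zero modes are even.

The determinant is thus trivial in every case, and no axion shifts. Instantons and
gaugino condensates conserve $\Par$.

\subsection{Mobile D3-branes}\label{s:d3}

An isometry that fixes a point is determined by its action on the tangent space
there. A mobile D3-brane consequently either breaks a given isometry or has
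position scalars that are charged under it. As long as those scalars are light, the
isometry cannot stabilize a KK mode. This is why we saturated the tadpole with
flux.

To find the size of the effect, we leave our model and place a probe D3-brane at a
point $Y_0$ on the tip of an ordinary KS throat, as in \cite{CT,FDC}. Consider a
canonically normalized spin-two mode,
$\eta_{\mu\nu}\to\eta_{\mu\nu}+2\psi\,h_{\mu\nu}/M_p$, with $\psi(Y_0)=0$. It
couples to the brane stress tensor as $\psi(Y)h_{\mu\nu}T^{\mu\nu}/M_p$, where $Y$
is the fluctuating position \cite{BKNY}. In normal coordinates for $\tilde g$, the
canonical scalars are $\phi^m=\sqrt{T_3}\,(Y-Y_0)^m$, with $T_3$ the tension.
Expanding,
\begin{equation}\label{vertex}
\mathcal L=\frac{\partial_m\psi(Y_0)}{M_p\sqrt{T_3}}\,\phi^m\,h_{\mu\nu}T^{\mu\nu}
+\cdots .
\end{equation}
This vertex needs no deformation of the throat.

The gradient is nonzero for the spins $(1,0)$ and $(0,1)$. For these modes
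$\psi=R\,(\mu_{a4}\pm\frac12\epsilon_{abc}\mu_{bc})$, where $a,b,c\le3$ and $R$ is
a radial function. At $Y_0=(0,0,0,\varepsilon)$ the harmonic vanishes, and its
linear term is $\varepsilon\,\mathrm{Im}\,z_a$. This is a $p$-wave in the three
directions normal to the tip. The regular $p$-wave solution of the radial equation
is linear at the origin, so $R\neq0$ there.

\section{Decay rates}\label{s:decay}

\subsection{Decays to supergravity and D7-brane modes}

In the compactification of section \ref{s:comp}, any decay of an odd particle must
produce another odd particle. For the lightest one there is no phase space, so
\begin{equation}\label{zero}
\Gamma(\text{lightest odd particle})=0 .
\end{equation}
This does not depend on $w$, on the values of the moduli, or on the spin of the
particle.

More generally, no odd mode can decay entirely into zero modes. For the odd
components of $\gamma^\star$ this removes each channel to moduli, axions, gravitons
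and D7-brane fields in \cite{FDC}. The fastest of those was the direct decay to
D7-brane fermions, estimated at up to $10^{-15}\,\mathrm{s}^{-1}$ for
$w=10^{-13}$. A heavier odd mode can instead cascade to the lightest one.
Tunneling between the two throats is allowed, but it only moves the odd particle
from one throat to the other.

\subsection{Decays on a D3-brane}

We now evaluate the width from (\ref{vertex}) into one scalar and two worldvolume
photons, at leading order in the probe approximation. As in \cite{FDC}, the brane
fields are taken to be much lighter than the KK mass $m$. Only the contact diagram
contributes, because $\psi(Y_0)=0$ and a transverse traceless field cannot mix with
$\phi$. Put $\lambda^2=|\tilde\nabla\psi(Y_0)|^2/T_3M_p^2$.

Let $q$ be the momentum of the photon pair and $xm^2$ its invariant mass squared.
The Maxwell stress tensor is conserved and traceless. Summing over polarizations
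and over the phase space of the pair therefore gives
\begin{equation}
\int d\Phi_2\sum T_{\mu\nu}T^*_{\alpha\beta}
=\frac{x^2m^4}{40\pi}\,\Pi_{\mu\nu,\alpha\beta}(q),
\end{equation}
where $\Pi$ is the spin-two projector. The coefficient is fixed by the known
two-photon width $m^3/80\pi\Lambda^2$ for a coupling $h_{\mu\nu}T^{\mu\nu}/\Lambda$
\cite{GRW}.

The rest frames of $q$ and of the initial momentum $p$ differ by a boost with
Lorentz factor $\xi=(1+x)/2\sqrt x$. The overlaps of their polarization tensors are
$1$, $\xi$ and $(2\xi^2+1)/3$ for helicities $\pm2$, $\pm1$ and $0$. Hence
\begin{equation}
x^2\,\mathrm{tr}\,\Pi(p)\Pi(q)=x^2\left[2+2\xi^2+\frac{(2\xi^2+1)^2}{9}\right]
=\frac{1+26x+126x^2+26x^3+x^4}{36}.
\end{equation}
The integral of this expression against $1-x$ over $[0,1]$ is $25/54$. Averaging
over the five initial polarizations, we obtain
\begin{equation}\label{d3rate}
\Gamma=\frac{\lambda^2}{10m}\int_0^1\frac{m^2dx}{2\pi}\,\frac{1-x}{8\pi}\,
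\frac{x^2m^4}{40\pi}\,\mathrm{tr}\,\Pi(p)\Pi(q)
=\frac{|\tilde\nabla\psi(Y_0)|^2\,m^5}{13824\,\pi^3\,T_3M_p^2}.
\end{equation}

For an order of magnitude we use the normalizations of \cite{FDC}, with $M_s$ the
string scale. Near the tip $\psi/M_p\sim k^3/wM_s^4$, the unwarped size of the tip
is $w/k$, and $T_3\sim M_s^4$. With $m\sim wk$,
\begin{equation}
\Gamma\sim2\times10^{-6}\,wk\left(\frac{k}{M_s}\right)^{12}.
\end{equation}
At $k\sim M_s$ and $wk\sim$ TeV this is of order $10^{21}\,\mathrm{s}^{-1}$. The
decay through mixing in \cite{FDC} has the rate
$w^5k^9/M_s^8\sim10^{-25}\,\mathrm{s}^{-1}$ for the same parameters.

Expanding the coupling of $\gamma^\star$ to $(\partial\phi)^2$ in the brane position
gives a vertex with the same scaling as (\ref{vertex}). We have not calculated its
coefficient, which requires the coupled scalar equations. A zero of the wave
function at the brane, however, is not enough to justify the $w^5$ estimate.

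\section{Discussion}\label{s:disc}

We have given a compact flux background in which a warped KK particle is exactly
stable. The essential property is (\ref{coh}): the parity acts on the throat but
not on the cohomology of $X$. The symmetry therefore needs no tuning of moduli and
no assumption about their masses.

\subsection{Comparison to previous results}

The analyses of angular modes in \cite{BCS,DKP,FDC} rest on an approximate
isometry and give finite lifetimes. The related scenarios of \cite{HH,CDM} also
place long-lived DM in throats. To our knowledge, (\ref{zero}) is the first exact
stability result for a throat mode in an explicit compact CY flux compactification.
It applies equally to short throats, where the rates of \cite{FDC} are largest.

Discrete symmetries of the bulk have been used to forbid throat deformations in
\cite{BDKKM,KST}. Ref.\ \cite{FDC} remarks that such a symmetry could suppress a
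decay by forcing multiple insertions, but it does not construct one or obtain
stability. Exact KK parity is known in five-dimensional warped models
\cite{AFLS,MP}, where it exchanges two warped regions. That is the analogue of our
$\rho$, under which the modulus $a_1-a_2$ is odd. Our $\Par$ acts inside each
throat.

Several ingredients come from earlier work. The manifold appears in \cite{BK},
where it is singled out by its torsion. Symmetries that persist throughout complex
structure moduli space were studied for other CY manifolds in \cite{LM}. The
orientifold is of the type used in \cite{Moritz,MMNS}, and flux vacua on the fixed
locus of an exchange symmetry are those of \cite{DeWolfe,COKM}. What we add is the
throat solution that saturates the tadpole, the identification of $\Par$ as a
rotation of that throat, and the demonstration that all light fields and instantons
respect it.

\subsection{Future directions}

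The main open task is to combine this mechanism with a chiral visible sector and
with full moduli stabilization. Our solution is classical and has vanishing flux
superpotential, and nonperturbative effects will generate a potential along its
flat directions. Other fluxes on $X$ may be better suited to stabilization. Since
the torsion of $H^3(X,\Z)$ is $\Z_2$ \cite{BK}, equation (\ref{coh}) shows that
every even flux class is $\Par$-invariant. Supersymmetry breaking by an
anti-D3-brane would, however, meet the obstruction of section \ref{s:d3}.

The tadpole also limits the size of the tip. The examples below (\ref{w}) have
$g_sM=2$, $1$ and $0.7$. This is comparable to other explicit throats \cite{DKMM},
but it means that the KK masses receive appreciable $\alpha'$ corrections. The
selection rule is unaffected by them.

Finally, we have not identified the lightest odd state or calculated its abundance.
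Because that state cannot decay, an excess produced in the early universe can be
removed only by annihilation or dilution. A relic density calculation along the
lines of \cite{CT,DKP} would therefore constrain the warp factor and the reheating
history directly.

\appendix
\section{Toric data}\label{s:toric}

We label monomials by their exponents $(m_0,m_1,m_2,m_3)$ in $(y,v,x_1,x_2)$.
Because $u^2=vx_1x_2$, the lattice of monomials and its dual are
\begin{equation}
L=\Z^4+\Z\,(0,\tfrac12,\tfrac12,\tfrac12),\qquad
L^*=\{n\in\Z^4:\ n_1+n_2+n_3\ \text{even}\}.
\end{equation}
Define a dual pair of three-dimensional pyramids,
\begin{equation}
Q=\{m_1\ge-1,\ m_1+2|m_2|+2|m_3|\le1\},\qquad
Q^\circ=\{n_1\ge-1,\ |n_2|,|n_3|\le1-n_1\}.
\end{equation}
The Newton polytope $\Delta$ of $f$ is the convex hull of $(1,0,0,0)$ and
$\{-1\}\times Q$. Its dual $\Delta^\circ$ is the convex hull of $(1,0,0,0)$ and
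$\{-1\}\times2Q^\circ$. The vertices of $\Delta^\circ$ are
\begin{equation}
r_0=(1,0,0,0),\qquad r_1=(-1,2,0,0),\qquad(-1,-2,\pm4,\pm4).
\end{equation}
All lie in $L^*$, so $\Delta$ is reflexive.

\paragraph{Lattice points.}
A point with half-integer $m_1,m_2,m_3$ and $m_1\ge-1$ has
$m_1+2|m_2|+2|m_3|\ge3/2$, so it is outside $Q$. The lattice points of $\Delta$ are
therefore integral. There are nine: the six vertices, the origin, the point
$(-1,0,0,0)$ inside the facet $Q$, and the point $(-1,-1,0,0)$ inside the square
base of $Q$. These are the nine monomials of (T2).

The slices of $Q^\circ$ at $n_1=1,0,-1$ contain $0,5,12$ points of even coordinate
sum, for a total of 17. The slices of $2Q^\circ$ at $n_1=2,\dots,-2$ contain
$1,4,13,24,41$, for a total of 83. Thus $\Delta^\circ$ has $1+17+83=101$ lattice
points. The facet $n_0=-1$ has 17 interior points. The only other points interior to
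facets are $(0,-1,\pm1,0)$ and $(0,-1,0,\pm1)$. Removing these 21 points and the
origin leaves 79 points whose divisors meet $X$.

\paragraph{Hodge numbers.}
We use Batyrev's description of the cohomology \cite{Batyrev}. Reducible toric
divisors require an edge of $\Delta$ with an interior lattice point, and there is
none. The 79 divisors are therefore irreducible and span $H^2$, with
$h^{1,1}=79-4=75$. Non-polynomial deformations require interior lattice points both
in a two-face of $\Delta$ and in its dual edge. The only candidate is the square. Its
dual edge joins $r_0$ to $r_1$, and the midpoint $(0,1,0,0)$ is not in $L^*$. All
deformations are thus polynomial, and $h^{2,1}=9-5-1=3$. This proves (T2). The point
counts and Hodge numbers agree with entry 8 of \cite{BK} after mirror exchange.

\paragraph{Smoothness.}
The threefold $X$ is smooth if, for every face of $\Delta$, the truncation of $f$ to
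that face defines a smooth or empty hypersurface in the torus \cite{Batyrev}. On a
face containing the vertex $y$, the truncation obeys $f+y\partial_yf=2y\neq0$, so
there is no singular point. On the square, a singular point has $x_i=\pm1$ and
$\Phi=0$. On the facet $Q$, it has $x_i=\pm1$, $v^2=\Phi$ and $2v+c=0$, so that
$\Phi=c^2/4$. Every other face is a simplex carrying only its vertex monomials, and
is nonsingular. This completes (T1).

\paragraph{Divisors.}
The edge from $r_0$ to $r_1$ has no interior lattice point, so its cone belongs to
every subdivision. The monomials $s,u,x_1,x_2$ form a basis of $L$. Their pairings
with $(r_0,r_1)$ are $(1,0)$, $(0,1)$, $(0,0)$ and $(0,0)$. They are therefore
coordinates on the chart of this cone, and multiplying $f$ by $yu^2$ gives
(\ref{chart}). This proves (T3).

A toric divisor can have $h^{2,0}\neq0$ only if it corresponds to a vertex of
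$\Delta^\circ$, and $h^{2,0}$ then counts the interior points of the dual facet. It
can have $h^{1,0}\neq0$ only if it corresponds to a point interior to an edge, and
$h^{1,0}$ then counts the interior points of the dual two-face \cite{BLMSS}. The only
facet of $\Delta$ with an interior point is $Q$, which is dual to $r_0$. The only
two-face with one is the square, whose dual edge has no interior point. This proves
(T4).

\paragraph{O7-planes.}
The involution $\sigma$ multiplies the monomial $m$ by $(-1)^{\langle r_0,m\rangle}$.
It acts freely on the torus, and it fixes the divisor of $n$ pointwise exactly when
$n-r_0\in2L^*$. Among the 79 points, the solutions are $r_0$ and $(-1,2n')$, where
$n'$ is one of the 16 nonzero points of $Q^\circ$ with even coordinate sum. There are
thus 17 O7-planes. The remaining fixed points are O3-planes, whose charge is included
in $\chi_f$.

\begin{thebibliography}{99}\small
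\bibitem{KS} I.~R.~Klebanov and M.~J.~Strassler, hep-th/0007191.
\bibitem{KY} L.~Kofman and P.~Yi, hep-th/0507257.
\bibitem{CT} X.~Chen and S.-H.~H.~Tye, hep-th/0602136.
\bibitem{BCS} A.~Berndsen, J.~M.~Cline and H.~Stoica, arXiv:0710.1299.
\bibitem{DKP} J.~F.~Dufaux, L.~Kofman and M.~Peloso, arXiv:0802.2958.
\bibitem{FDC} A.~R.~Frey, R.~J.~Danos and J.~M.~Cline,
\emph{Warped Kaluza-Klein Dark Matter}, arXiv:0908.1387.
\bibitem{ST} G.~Servant and T.~M.~P.~Tait, hep-ph/0206071.
\bibitem{AFLS} K.~Agashe, A.~Falkowski, I.~Low and G.~Servant, arXiv:0712.2455.
\bibitem{GKP} S.~B.~Giddings, S.~Kachru and J.~Polchinski, hep-th/0105097.
\bibitem{MMNS} L.~McAllister, J.~Moritz, R.~Nally and A.~Schachner,
arXiv:2406.13751, section 2.2.
\bibitem{Batyrev} V.~V.~Batyrev, J.\ Algebraic Geom.\ {\bf 3} (1994) 493,
alg-geom/9310003.
\bibitem{BK} V.~Batyrev and M.~Kreuzer, math/0505432.
\bibitem{DeWolfe} O.~DeWolfe, hep-th/0506245.
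\bibitem{COKM} P.~Candelas, X.~de la Ossa, P.~Kuusela and J.~McGovern,
arXiv:2302.03047.
\bibitem{Kollar} J.~Koll\'ar, \emph{Flops}, Nagoya Math.\ J.\ {\bf 113} (1989) 15.
\bibitem{FP} A.~R.~Frey and J.~Polchinski, hep-th/0201029.
\bibitem{NSW} S.~G.~Naculich, H.~J.~Schnitzer and N.~Wyllard, hep-th/0204023.
\bibitem{FT} H.~Firouzjahi and S.-H.~H.~Tye, hep-th/0512076.
\bibitem{BE} C.~Bachas and J.~Estes, arXiv:1103.2800.
\bibitem{GL} T.~W.~Grimm and J.~Louis, hep-th/0403067.
\bibitem{JL} H.~Jockers and J.~Louis, hep-th/0409098.
\bibitem{Witten} E.~Witten, hep-th/9604030; hep-th/9907041.
\bibitem{BKNY} M.~Bando, T.~Kugo, T.~Noguchi and K.~Yoshioka, hep-ph/9906549.
\bibitem{GRW} G.~F.~Giudice, R.~Rattazzi and J.~D.~Wells, hep-ph/9811291;
T.~Han, J.~D.~Lykken and R.-J.~Zhang, hep-ph/9811350.
\bibitem{HH} B.~von Harling and A.~Hebecker, arXiv:0801.4015.
\bibitem{CDM} D.~Chialva, P.~S.~B.~Dev and A.~Mazumdar, arXiv:1211.0250.
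\bibitem{BDKKM} D.~Baumann, A.~Dymarsky, S.~Kachru, I.~R.~Klebanov and
L.~McAllister, arXiv:0808.2811.
\bibitem{KST} S.~Kachru, D.~Simi\'c and S.~P.~Trivedi, arXiv:0905.2970.
\bibitem{MP} A.~D.~Medina and E.~Pont\'on, arXiv:1012.5298.
\bibitem{LM} A.~Lukas and C.~Mishra, arXiv:1708.08943.
\bibitem{Moritz} J.~Moritz, arXiv:2305.06363.
\bibitem{DKMM} M.~Demirtas, M.~Kim, L.~McAllister and J.~Moritz, arXiv:2009.03312.
\bibitem{BLMSS} A.~P.~Braun, C.~Long, L.~McAllister, M.~Stillman and B.~Sung,
arXiv:1712.04946.
\end{thebibliography}

\end{document}
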